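\documentclass[12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Selection, Mixing, Equipartition, Precedence:\\
Sharp Limits on the Composition of Axion Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Selection, symmetry and Hamiltonian dynamics together constrain what axion dark
matter is made of, even if we cannot count observers and do not know how the axions
mixed. For $N$ overabundant axions with arbitrary time-dependent linear mixing, I
prove that no species carries on average more than $2/N$ of the total, and that the
$k$ lightest together carry on average no more than $k/N$. No further restriction on
the means holds for all spectra and histories. I also bound the fluctuations in a
single universe, extend the bounds to any centered Gaussian prior, and control small
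anharmonic corrections.
\end{abstract}

\maketitle

\section{A Fair Share}

In 2005 Wilczek argued that reasoning from selection effects should be used together
with reasoning from symmetry and dynamics \cite{wilczek}. His leading example of such
cooperation was the dark matter abundance. Symmetry supplies a prior for the axion
angle, dynamics converts the angle to a density, and selection weights the result. He
also named the price. Predictions obtained this way are imprecise, and fundamental
theory is left with fewer things to predict.

The selection weight remains poorly known. Meanwhile the single axion has become an
``axiverse'' of many, whose masses and mixings change as the universe cools. Energy
can then pass from one species to another, so the dynamics has become uncertain too.

I will show that an important question escapes both uncertainties, namely how the
dark matter is divided among the species. If the axions evolve independently,
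selection gives each the same average share. If they mix, in any linear fashion
whatever, two rules survive:
\begin{description}
\item[1. Ceiling:] No axion gets, on average, more than twice the equal share.
\item[2. Precedence:] For every $k$, the $k$ heaviest axions together get, on average,
at least their equal share.
\end{description}
I will also show that these two rules are complete. They involve neither the
selection weight, nor the decay constants, nor the expansion history.

\section{Antecedents}

Three lines of work lead here.

\begin{description}
\item[1. The selected axion:]
Linde observed that selection can account for a small initial axion angle
\cite{linde}. The resulting distribution of the dark matter density was computed in
\cite{tarw}, and with a different measure in \cite{freivogel}. The answer depends on
the selection weight. Reference \cite{htw} used the fact that this weight cancels when
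one asks how a \emph{given} total is divided between an axion and a second,
independent component. I borrow that step.

\item[2. Equal representation:]
Aguirre and Tegmark argued that independent components with rising priors, conditioned
on their sum, should contribute comparably \cite{at}. Selection among many independent
axions was studied in \cite{axiverse,ad}. The closest work to mine is that of
Baryakhtar, Cyncynates and Henry \cite{bch}, who find an ``anthropic plateau'' of
comparable abundances in a coupled axiverse. They assume hierarchical instanton
scales, so that at leading order the dynamics is that of decoupled fields. Equal
sharing among decoupled fields is therefore not a claim of this paper.

\item[3. Level crossing:]
As the QCD axion mass turns on, it can cross other levels and exchange energy with
them \cite{hillross,kt,hst,ct}. Dunsky et al.\ treated non-adiabatic two-state
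crossings analytically, using Landau--Zener probabilities \cite{dunsky}. These works
show that mixing can change individual abundances by large factors.
\end{description}

The third line calls the second into question, since the abundances of mixing axions
are not independent. As far as I know, no bound on the selected composition has been
available that covers arbitrary mixing. Theorems 1--4 below supply one and show that
it is optimal.

\section{Ingredients}

\begin{description}
\item[1. Dynamics:]
Take $N\ge2$ homogeneous fields $\phi$, measured from their vacuum, with
\begin{equation}
L=\tfrac12a(t)^3\left[\dot\phi^TK(t)\dot\phi-\phi^T{\cal M}(t)\phi\right].
\label{lag}
\end{equation}
The scale factor $a>0$, the symmetric matrix $K>0$ and the symmetric matrix $\cal M$
are arbitrary prescribed functions of time. I call a choice of them a \emph{history}.
The fields start at $\phi_0$, with vanishing momentum $\pi=a^3K\dot\phi$. Crossings may
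be fast, slow or overlapping, and tachyonic intervals are allowed.

We take inventory at a time $t_0$ when mixing has ceased and all the fields oscillate,
but before they affect the expansion. Then $K=1$ and ${\cal M}={\rm diag}(m_i^2)$ in a
suitable basis, with
\[
m_1\ge m_2\ge\dots\ge m_N>0 .
\]
Let $\xi_i$ be the energy per photon in species $i$, which is conserved from then on.
Write $\xi=\sum_i\xi_i$ for the total, $x_i=\xi_i/\xi$ for the shares, and
$X_k=\sum_{i>N-k}x_i$ for the share of the $k$ lightest.

\item[2. Symmetry:]
Shift symmetry during inflation makes the prior for $\phi_0$ flat. To use a flat prior
with Eq.~(\ref{lag}), the observed $\xi$ must require small angles in all $N$
directions. That is what I mean by ``overabundant.'' Long, low-scale inflation gives
instead a Gaussian prior near the vacuum \cite{gs,gty}. I treat both cases.

\item[3. Selection:]
The selection weight, including any measure factor, may be any function of $\xi$ and
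of other variables whose prior is independent of $\phi_0$. This includes the weights of
\cite{tarw,freivogel}. I condition on $\xi$ and on those other variables, and the
weight drops out. The symbols $\av{\cdot}$ and $P$ refer to this conditional
distribution. If there is other dark matter, upper bounds on shares of $\xi$ hold all
the more for shares of the total.
\end{description}

These ingredients reduce to a little geometry. At $t_0$ define
\[
z_i=q_i+ip_i,\qquad q_i=c\sqrt{a^3m_i}\,\phi_i,\qquad p_i=c\,\pi_i/\sqrt{a^3m_i},
\]
with the common constant $c$ chosen so that $\xi_i=m_i|z_i|^2$. The map
$\phi_0\mapsto z$ is linear and injective. Its image is a real $N$-dimensional subspace
$V\subset\mathbb C^N$.

For any two solutions the Wronskian $\phi\cdot\pi'-\pi\cdot\phi'$ is conserved, and it
starts at zero. Hence ${\rm Im}\,z^\dagger z'=0$ for all $z,z'\in V$; that is, $V$ is a
Lagrangian subspace. A basis of $V$ that is orthonormal for ${\rm Re}\,z^\dagger z'$ is
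therefore the set of columns of a \emph{unitary} matrix $U$. So $z=Ur$, where
$r\in\mathbb R^N$ is an invertible linear function of $\phi_0$. We never need to know
$U$. Its existence does not require conservation of particle number.

Define real symmetric matrices $G_i$ by $r^TG_ir=|(Ur)_i|^2$. Each is a sum of two
squares, and the rows and columns of $U$ are orthonormal, so
\begin{equation}
G_i\ge0,\qquad {\rm rank}\,G_i\le2,\qquad \tr G_i=1,\qquad \sum_iG_i=1 .
\label{Gi}
\end{equation}
Now put
\begin{equation}
G=\sum_im_iG_i,\qquad A_i=m_iG^{-1/2}G_iG^{-1/2},\qquad y=G^{1/2}r .
\end{equation}
Then $\xi=|y|^2$, and in terms of the unit vector $u=y/|y|$,
\begin{equation}
x_i=u^TA_iu,\qquad A_i\ge0,\qquad {\rm rank}\,A_i\le2,\qquad \sum_iA_i=1 .
\label{Ai}
\end{equation}
A flat prior for $\phi_0$ is flat for $y$. At fixed $\xi$ it makes $u$ uniform on the
sphere, so that
\begin{equation}
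\av{x_i}=\frac{w_i}{N},\qquad
w_i\equiv\tr A_i=m_i\tr(G^{-1}G_i)=\frac{\partial\ln\det G}{\partial\ln m_i}.
\label{w}
\end{equation}
Thus $w_i$ is the mean share in units of the equal share. In linear algebra such traces
are called leverage scores, and their response to reweighting is a familiar tool
\cite{leverage}. The physics enters through Eq.~(\ref{Gi}).

\section{Gains}

\subsection*{1. The means}

\noindent{\bf Theorem 1.} {\it For every history, $\sum_iw_i=N$ and
\begin{gather}
\frac{2m_i}{m_i+m_1}\le w_i\le\frac{2m_i}{m_i+m_N}<2, \label{ceiling}\\
\sum_{i\le k}w_i\ge k\qquad(k=1,\dots,N). \label{precedence}
\end{gather}}

\noindent{\it Proof.} The sum rule is the trace of $\sum_iA_i=1$. By Eq.~(\ref{Gi}), the
eigenvalues of $G_i$ are $\gamma$, $1-\gamma$ and zeros, for some $\gamma\in[0,1]$. Also
\[
m_iG_i+m_N(1-G_i)\le G\le m_iG_i+m_1(1-G_i).
\]
Let $f_m(\gamma)=m_i\gamma/[m_i\gamma+m(1-\gamma)]$. Inversion reverses matrix
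inequalities, so Eq.~(\ref{w}) gives
\[
f_{m_1}(\gamma)+f_{m_1}(1-\gamma)\le w_i\le f_{m_N}(\gamma)+f_{m_N}(1-\gamma).
\]
The function $f_m$ is convex for $m\ge m_i$ and concave for $m\le m_i$. Hence the left
side is smallest, and the right side largest, at $\gamma=1/2$. That is
Eq.~(\ref{ceiling}).

For precedence, hold the $G_i$ fixed and replace each $m_i$ by $m_i^\tau$, with
$0\le\tau\le1$. At $\tau=0$ we have $G=1$, so $w_i=\tr G_i=1$. Differentiating
Eq.~(\ref{w}),
\[
\frac{\partial w_i}{\partial\ln m_j}=\delta_{ij}w_i-\tr(A_iA_j).
\]
Since $w_i=\sum_j\tr(A_iA_j)$, this gives
$dw_i/d\tau=\sum_j\tr(A_iA_j)\ln(m_i/m_j)$. Integrating,
\begin{equation}
w_i=1+\sum_jC_{ij}\ln\frac{m_i}{m_j},\qquad
C_{ij}=C_{ji}=\int_0^1\tr[A_i(\tau)A_j(\tau)]\,d\tau\ge0 .
\label{flow}
\end{equation}
Sum over $i\le k$. The terms with $j\le k$ cancel in pairs, and those with $j>k$ are
nonnegative. $\square$

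\medskip
Equation~(\ref{flow}) says that, relative to equal sharing, mixing moves the mean share
only toward larger mass.

\subsection*{2. A single sample}

We observe only one universe, so we need more than means.

\medskip
\noindent{\bf Theorem 2.} {\it Take the flat prior and any history.

(a) For $N\ge3$, every $i$, and $0\le s\le1$,
\begin{equation}
P(x_i\ge s)\le(1-s)^{N/2-1}.
\label{tail}
\end{equation}

(b) The combined share $X$ of any set of species obeys
\begin{equation}
{\rm Var}\,X\le\frac{2\av X(1-\av X)}{N+2}.
\label{var}
\end{equation}

(c) If $0\le g_1\le\dots\le g_N$ and $f$ is increasing and convex, then
\begin{equation}
\Big\langle f\Big(\sum_ig_ix_i\Big)\Big\rangle\le
\Big\langle f\Big(\sum_ig_iu_i^2\Big)\Big\rangle .
\label{icx}
\end{equation}}

The right side of Eq.~(\ref{icx}) is the answer without mixing. So for any linear
observable that favors light species, such as $X_k$ or the particle number
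$\sum_i\xi_i/m_i$, the unmixed theory bounds every moment.

\medskip
\noindent{\it Proof.} (a) By Eq.~(\ref{Ai}), $A_i$ is bounded above by a projector of
rank two. After a rotation, $x_i\le u_1^2+u_2^2$. That sum has the distribution
${\rm Beta}(1,N/2-1)$, whose tail is the right side of Eq.~(\ref{tail}).

(b) Here $X=u^TAu$ with $0\le A\le1$. On the sphere,
$\av{X^2}=[(\tr A)^2+2\tr A^2]/[N(N+2)]$. Now use $\tr A^2\le\tr A=N\av X$.

(c) Let $B_k=\sum_{i>N-k}A_i$. Then $0\le B_k\le1$, and $\tr B_k\le k$ by Theorem 1. So
the $l$ largest eigenvalues of $B_k$ sum to at most $\min(k,l)$. With $g_0=0$,
\[
\sum_ig_iA_i=\sum_{k=1}^N(g_{N-k+1}-g_{N-k})B_k .
\]
The sum of the $l$ largest eigenvalues is subadditive on symmetric matrices (Ky Fan's
inequality \cite{moa}). For $\sum_ig_iA_i$ it is therefore at most
\[
\sum_k(g_{N-k+1}-g_{N-k})\min(k,l)=g_N+\dots+g_{N-l+1}.
\]
In other words, the eigenvalues $\lambda_j$ of $\sum_ig_iA_i$ are weakly majorized by
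the $g_j$. By rotation invariance, the left side of Eq.~(\ref{icx}) is
$\av{f(\sum_j\lambda_ju_j^2)}$. This is a symmetric, convex, increasing function of the
$\lambda_j$, and every such function is monotone under weak majorization
\cite{moa}. $\square$

\subsection*{3. Unequal priors}

In a realistic axiverse, some directions will not be overabundant. With a Gaussian
prior we can allow for that exactly, even when those directions mix with the others.

Let $\phi_0$ be a centered Gaussian with any nonsingular covariance. Let
$\alpha_1\ge\dots\ge\alpha_N>0$ be the eigenvalues of the covariance of $y$. These are
the mean abundances before selection, along principal axes; for independent axions
they are the unselected means of the $\xi_i$. Define an effective number
\begin{equation}
\nu=\max_{1\le n\le N}\left(n-\frac{\xi}{\alpha_n}\right).
\end{equation}
For example, if $100$ directions have $\alpha_n\ge\xi/10$, then $\nu\ge90$, however many
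weaker directions there are. The flat prior is the limit in which $\nu=N$.

\medskip
\noindent{\bf Theorem 3.} {\it If $\nu>0$, then for every history
\begin{equation}
\frac{w_i}{N+\xi/\alpha_N}\le\av{x_i}\le\frac{w_i}{\nu}.
\label{gmean}
\end{equation}
In particular $\av{x_i}\le2/\nu$ and $\av{X_k}\le k/\nu$. Moreover, for $\eta\ge1$,
\begin{equation}
P\left(x_i\ge\frac{2\eta}{\nu}\right)\le\eta e^{1-\eta},\qquad
P\left(X_k\ge\frac{k\eta}{\nu}\right)\le\left(\eta e^{1-\eta}\right)^{k/2}.
\label{gtail}
\end{equation}}

\noindent{\it Proof.} In the principal axes, $u$ has the Bingham density \cite{bingham},
proportional to $\exp(-\sum_j\beta_ju_j^2)$ with $\beta_j=\xi/2\alpha_j$. Moments that are
odd in any coordinate vanish. Let $h=\prod_ju_j^{2k_j}$ be an even monomial. The rotation
$u_j\partial_l-u_l\partial_j$ preserves the uniform measure on the sphere. Apply it to
$u_ju_lh$ and integrate by parts:
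\begin{equation}
(2k_l+1)\av{u_j^2h}=(2k_j+1)\av{u_l^2h}+2(\beta_l-\beta_j)\av{u_j^2u_l^2h}.
\label{ward}
\end{equation}
This also holds, trivially, for $l=j$. Sum over $l\le n$, using $\sum_{l\le n}u_l^2\le1$
and $\beta_l-\beta_j\le\beta_n$. The result is
$(n-2\beta_n)\av{u_j^2h}\le(2k_j+1)\av h$. With the best $n$,
\begin{equation}
\av{u_j^2h}\le\frac{2k_j+1}{\nu}\,\av h .
\label{rec}
\end{equation}
For $h=1$ this says $\av{u_j^2}\le1/\nu$. Summing Eq.~(\ref{ward}) with $h=1$ over all $l$
gives $N\av{u_j^2}\ge1-2\beta_N\av{u_j^2}$. Since
$\av{x_i}=\sum_j(A_i)_{jj}\av{u_j^2}$, these two bounds prove Eq.~(\ref{gmean}).

By induction on Eq.~(\ref{rec}), every even moment of $u$ is at most the corresponding
moment of independent Gaussians of variance $1/\nu$. Expanding the exponential,
$\av{e^{v\cdot u}}\le e^{|v|^2/2\nu}$ for every $v\in\mathbb R^N$.

Now let $0\le A\le1$ with $\tr A\le k$, and let $0\le t<\nu/2$. Put
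$v=\sqrt{2t}\,A^{1/2}Z$, and average over a standard Gaussian vector $Z$:
\[
\av{e^{t\,u^TAu}}\le\det(1-2tA/\nu)^{-1/2}\le(1-2t/\nu)^{-k/2}.
\]
The last step uses convexity of $-\ln(1-2t\lambda/\nu)$ for $0\le\lambda\le1$. Markov's
inequality with $2t/\nu=1-1/\eta$ gives
$P(u^TAu\ge k\eta/\nu)\le(\eta e^{1-\eta})^{k/2}$. Apply this to $A_i$ with $k=2$, and to
$B_k$. $\square$

\section{A Classification}

It is useful to sort histories by how much mixing they contain. In this section the
prior is flat.

\begin{description}
\item[1. Separation:]
Suppose each normal mode evolves by itself. This includes perfectly adiabatic
crossings. Then $U$ can be taken diagonal, and $x_i=u_i^2$. The shares have the
Dirichlet distribution with all parameters $1/2$, and $w_i=1$. This is the known
plateau. Selection erases any enhancement produced by adiabatic conversion.

\item[2. Exchange:]
Take $N=2$, with one crossing of Landau--Zener probability $|U_{12}|^2=P_{\rm LZ}$ and
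relative phase $\Phi=\arg(U_{12}/U_{11})$. Then
$\kappa\equiv\det G_1=P_{\rm LZ}(1-P_{\rm LZ})\sin^2\Phi$, and
$\det G=m_1m_2+\kappa(m_1-m_2)^2$. Equation~(\ref{w}) gives
\begin{equation}
w_1=2-w_2=1+\frac{\kappa\,(m_1^2-m_2^2)}{m_1m_2+\kappa\,(m_1-m_2)^2}.
\end{equation}
Corrections to the plateau are of order one once $\kappa\gtrsim m_2/m_1$. So for a large
mass ratio, even a slight failure of adiabaticity matters.

\item[3. Sweep:]
Let one level rise through all the others, as the QCD axion can, and idealize the
crossings as separate two-level events with arbitrary probabilities and phases. Then
for every $k$
\begin{equation}
\frac kN\le\av{x_1+\dots+x_k}\le\frac{k+1}{N}.
\label{sweep}
\end{equation}
The lower bound is Theorem 1. For the upper bound, label the levels in order of
instantaneous mass, and consider the moment just after levels $k$ and $k+1$ cross. The
$k-1$ heaviest oscillators have so far been isolated. Thus $V$ contains a
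$(k-1)$-dimensional subspace supported on the $k$ heaviest modes. This remains true
afterward, because those $k$ modes never again interact with the rest. The heavy part
of every vector in $V$ has zero Wronskian with that subspace, so it lies in a space of
real dimension $2k-(k-1)=k+1$. Hence $\sum_{i\le k}A_i$ has rank at most $k+1$, and
trace at most $k+1$.

Here phases are essential. One might try to chain the two-state rule of
\cite{dunsky}, which transfers particle numbers and omits interference. If all the
probabilities lie strictly between $0$ and $1$, that gives
$|z_1|^2=\sum_jD_jr_j^2$ with every $D_j>0$. As $m_1/m_2\to\infty$ it would predict
$x_1\to1$ for all initial data. The correct mean is at most $2/N$. The reason is that
$z_1$ is a single complex number, which vanishes on a subspace of initial data of
dimension at least $N-2$. Selection concentrates the data near that subspace. In
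effect, it selects for destructive interference.

\item[4. Anarchy:]
If the history is unrestricted, everything that ceiling and precedence permit can
happen. That is the content of the next theorem.
\end{description}

\noindent{\bf Theorem 4.} {\it The closure of the set of vectors $w$, over all masses and
histories, is exactly the polytope
\begin{equation}
{\cal P}_N=\Big\{w:\ 0\le w_i\le2,\quad \sum_{i\le k}w_i\ge k\ \ (k<N),\quad
\sum_iw_i=N\Big\}.
\end{equation}
At fixed masses, each of the two bounds on $w_i$ in Eq.~(\ref{ceiling}) is optimal. Both
statements hold even if one requires $K=1$ and ${\cal M}(t)\ge0$.}

\medskip
\noindent{\it Proof.} Theorem 1 places every $w$ in ${\cal P}_N$. The converse takes four
steps.

{\it Histories.} Any subspace $V=\{p=Rq\}$, with $R$ real and symmetric, is a limit of
allowed ones. First let the oscillators be decoupled. By choosing when each mass turns
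on, we can adjust each phase at $t_0$, and so arrange $p=\ell q$ with a number $\ell$ so
large that $\ell-R\ge0$. Just before $t_0$, add to $\cal M$ a short positive pulse with
time integral $M^{1/2}(\ell-R)M^{1/2}$, where $M={\rm diag}(m_i)$. As its duration goes
to zero, it leaves $q$ unchanged and sends $p\to p-(\ell-R)q=Rq$. The $w_i$ depend
continuously on $V$.

In particular we can arrange $p_i=q_j$ and $p_j=q_i$, with the other modes decoupled.
Then $|z_i|=|z_j|$, so $w_i=2m_i/(m_i+m_j)$. Taking $j=1$ or $j=N$ saturates
Eq.~(\ref{ceiling}). When that choice has $j=i$ the bound is $1$, which is attained
without mixing.

{\it Hierarchies.} Given a strictly upper triangular real matrix $Y$, choose $R_{ii}=0$
and $R_{ij}=R_{ji}=Y_{ij}\sqrt{m_j/m_i}$ for $i<j$. Let all ratios $m_{i+1}/m_i$ go to
zero. Then $M^{1/2}RM^{-1/2}\to Y$. In the coordinates $\zeta=M^{1/2}q$ we have
$\xi_i\to\zeta_i^2+(Y\zeta)_i^2$, and so
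\begin{equation}
w_i\to\left[(1+Y^TY)^{-1}\right]_{ii}+\left[Y(1+Y^TY)^{-1}Y^T\right]_{ii}.
\label{wlim}
\end{equation}
Write $Y_{ij}=Y^0_{ij}e^{(\sigma_i-\sigma_j)/2}$, with $Y^0$ a fixed generic strictly upper
triangular matrix. Define $\Psi(\sigma)=\ln\det(1+Y^TY)$. Direct differentiation shows
that the right side of Eq.~(\ref{wlim}) equals $1+\partial\Psi/\partial\sigma_i$. By the
Cauchy--Binet formula,
\begin{equation}
e^{\Psi(\sigma)}=\sum_{|I|=|J|}(\det Y^0_{IJ})^2\,e^{\sigma\cdot(1_I-1_J)},
\label{cb}
\end{equation}
where $1_I$ is the indicator vector of the index set $I$.

{\it Vertices.} Put $d_i=w_i-1$ and $h_k=\sum_{i\le k}d_i$. Then ${\cal P}_N$ is defined by
\[
h_0=h_N=0,\qquad h_k\ge0,\qquad |h_k-h_{k-1}|\le1 .
\]
If some $h_k$ are not integers, we can shift all of those together by a small amount in
either direction and stay in the polytope. So at a vertex $h$ is an integer path with
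steps $0,\pm1$ that never goes below zero, known as a Motzkin path. Let
$I=\{i_1<i_2<\cdots\}$ be its up steps and $J=\{j_1<j_2<\cdots\}$ its down steps. Then
$d=1_I-1_J$, and $i_n<j_n$ for every $n$. The minor $\det Y^0_{IJ}$ contains the monomial
$\prod_nY^0_{i_nj_n}$, so it is nonzero for generic $Y^0$. Thus every vertex occurs as an
exponent in Eq.~(\ref{cb}).

{\it Interior.} The last step is the standard argument for the image of a toric moment
map \cite{fulton}. The polytope has nonempty interior in the hyperplane $\sum_id_i=0$
(take $h_k=1/2$ for $0<k<N$). Let $d$ be an interior point. The function
$\Psi(\sigma)-d\cdot\sigma$ is unchanged by a common shift of the $\sigma_i$. On
$\sum_i\sigma_i=0$ it tends to infinity with $|\sigma|$, because $d$ is interior to the
convex hull of the exponents. It therefore has a minimum, at which $\nabla\Psi=d$. So
every interior point is a limit of attainable ones, and then so is every boundary
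point. $\square$

\medskip
Equation~(\ref{tail}) is optimal too. For $i<N$ we can make $w_i\to2$, and then $A_i$
approaches a projector of rank two.

\section{Limits}

The theorems are exact for Eq.~(\ref{lag}). Real axions can depart from that equation
in several ways.

\begin{description}
\item[1. Anharmonicity:]
Small nonlinearities can be controlled. Take the flat prior. Let
$F(y)\in\mathbb R^{2N}$ denote the true final amplitudes $\sqrt{m_i}\,z_i$, so that
$\xi=|F|^2$ and $F(0)=0$. The linear approximation is $F=Ty$, with $T$ an isometry.
Suppose all initial data with the given $\xi$ lie in a ball about the origin, of radius
at least $\sqrt\xi/(1-\delta)$, on which $\|DF-T\|\le\delta\le1/4$.

Along a ray $y=\rho u$ we then have $|F-Ty|\le\delta\rho$, and
\[
1-2\delta-\delta^2\le\frac{\partial_\rho|F|^2}{2\rho}\le(1+\delta)^2 .
\]
So each ray meets the surface $|F|^2=\xi$ once, at a radius between
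$\sqrt\xi/(1+\delta)$ and $\sqrt\xi/(1-\delta)$. The conditional density of $u$ is
proportional to $\rho^{N-1}/\partial_\rho|F|^2$ at that radius. It differs from the
uniform density by at most the factor
\[
\Gamma=\left(\frac{1+\delta}{1-\delta}\right)^{N-2}
\frac{(1+\delta)^2}{1-2\delta-\delta^2}=1+O(N\delta)\qquad(N\delta\ll1).
\]
The sine of the angle between $F$ and $Tu$ is at most $\delta$, so the share of any set
of species differs from its linear value by at most $\delta$. For example, for
$s\ge\delta$, Eq.~(\ref{tail}) becomes
\begin{equation}
P(x_i\ge s)\le\Gamma\,(1-s+\delta)^{N/2-1}.
\end{equation}

The hypothesis holds at small enough $\xi$ for any smooth potential on the axion torus
whose vacuum is unique and stationary at all times. By uniqueness of solutions, only
the vacuum evolves to $\xi=0$. By compactness, the initial data with small $\xi$ lie
near it. Taylor's theorem then gives $\delta=O(\sqrt\xi)$, or $O(\xi)$ for an even
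potential. The constants depend on the model. I make no claim about strongly nonlinear
transfer, such as autoresonance \cite{friendly}.

\item[2. A displaced start:]
A moving minimum, or a fixed initial momentum, translates $V$ away from the origin. Let
$\xi_*=\sum_i\xi_{*i}$ be the least energy on the translated plane. That point is
orthogonal to $V$ in the energy norm, so $\xi=\xi_*+|y|^2$. With a flat prior, cross
terms vanish under $u\to-u$, and $\av{\xi_i}=\xi_{*i}+(\xi-\xi_*)w_i/N$. The two rules
then govern the excess over the minimum.

\item[3. Inhomogeneity and selective appetite:]
I have assumed coherent, homogeneous fields, as is appropriate when the symmetries
break before inflation. Inhomogeneities can spoil the interference on which the ceiling
rests, most easily at large mass ratios. I have also assumed that selection sees only
the total. Species that decay, or are light enough to affect galaxy formation, need
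separate treatment.
\end{description}

\section{A Fair Share?}

Experiment can answer that, and the test does not require counting observers. I quote
numbers for the linear theory, with the flat prior unless stated otherwise.

For $N=100$, any specified axion carries less than $6\%$ of the dark matter with
probability at least $95\%$. Conversely, suppose a specified axion, say the QCD axion, is
found to carry half or more. Then Eq.~(\ref{tail}) excludes every $N\ge11$ at $95\%$
confidence, and for Gaussian priors Eq.~(\ref{gtail}) excludes every $\nu\ge23$. If we
allow for the discovery of \emph{any} species at that level, the probability is at most
$N2^{1-N/2}$, which excludes $N\ge20$. No choice of linear mixing, expansion history, or
selection weight of the stated form evades these limits.

There are two-sided predictions as well. If the axions split into groups that do not
mix with one another, $G$ is block diagonal and Theorem 1 applies within each group. So
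if the QCD axion ends as the heaviest member of its group, its mean share lies between
$1/N$ and $2/N$. In a sweep with $N=100$, Eqs.~(\ref{sweep}) and (\ref{var}) give the
heavier half of the spectrum a mean share between $0.50$ and $0.51$, with standard
deviation about $0.07$ or less.

In Wilczek's chart, the total abundance stays in the box marked Temptation; nothing here
explains its value. The composition is not itself selected for, and since it depends on
many unknown parameters one would have filed it under Ignorance. Selection on the total
removes most of that dependence, and moves it some way toward Knowledge. The precision
for broad bands of the spectrum improves only as $N^{-1/2}$, far short of the best that
physics has achieved. But that error is calculable, and the predictions can fail.

\begin{thebibliography}{99}

\bibitem{wilczek} F.~Wilczek, ``Enlightenment, Knowledge, Ignorance, Temptation,''
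hep-ph/0512187.

\bibitem{linde} A.~D.~Linde, Phys.\ Lett.\ B {\bf 201}, 437 (1988).

\bibitem{tarw} M.~Tegmark, A.~Aguirre, M.~J.~Rees and F.~Wilczek, Phys.\ Rev.\ D {\bf 73},
023505 (2006), astro-ph/0511774.

\bibitem{freivogel} B.~Freivogel, ``Anthropic Explanation of the Dark Matter Abundance,''
arXiv:0810.0703.

\bibitem{htw} M.~P.~Hertzberg, M.~Tegmark and F.~Wilczek, ``Axion Cosmology and the Energy
Scale of Inflation,'' arXiv:0807.1726.

\bibitem{at} A.~Aguirre and M.~Tegmark, ``Multiple universes, cosmic coincidences, and
other dark matters,'' hep-th/0409072.

\bibitem{axiverse} A.~Arvanitaki, S.~Dimopoulos, S.~Dubovsky, N.~Kaloper and
J.~March-Russell, ``String Axiverse,'' arXiv:0905.4720.

\bibitem{ad} A.~Arvanitaki and S.~Dubovsky, ``Exploring the String Axiverse with Precision
Black Hole Physics,'' arXiv:1004.3558.

\bibitem{bch} M.~Baryakhtar, D.~Cyncynates and E.~Henry, ``Axiverse Lampposts,''
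arXiv:2602.23424.

\bibitem{hillross} C.~T.~Hill and G.~G.~Ross, Nucl.\ Phys.\ B {\bf 311}, 253 (1988).

\bibitem{kt} N.~Kitajima and F.~Takahashi, arXiv:1411.2011.

\bibitem{hst} S.-Y.~Ho, K.~Saikawa and F.~Takahashi, arXiv:1806.09551.

\bibitem{ct} D.~Cyncynates and J.~O.~Thompson, arXiv:2306.04678.

\bibitem{dunsky} D.~I.~Dunsky, C.~A.~Manzari, P.~Qu\'ilez, M.~Ramos and P.~S{\o}rensen,
``Resonant Landau-Zener Conversion In Multi-Axion Systems,'' arXiv:2507.06287.

\bibitem{gs} P.~W.~Graham and A.~Scherlis, arXiv:1805.07362.

\bibitem{gty} F.~Takahashi, W.~Yin and A.~H.~Guth, arXiv:1805.08763.

\bibitem{leverage} M.~B.~Cohen, Y.~T.~Lee, C.~Musco, C.~Musco, R.~Peng and A.~Sidford,
``Uniform Sampling for Matrix Approximation,'' arXiv:1408.5099.

\bibitem{moa} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold, {\it Inequalities: Theory of
Majorization and Its Applications}, 2nd ed.\ (Springer, 2011), Chaps.~3 and 9.

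\bibitem{bingham} C.~Bingham, Ann.\ Statist.\ {\bf 2}, 1201 (1974).

\bibitem{fulton} W.~Fulton, {\it Introduction to Toric Varieties} (Princeton, 1993),
Sec.~4.2.

\bibitem{friendly} D.~Cyncynates, T.~Giurgica-Tiron, O.~Simon and J.~O.~Thompson,
arXiv:2109.09755.

\end{thebibliography}

\end{document}
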